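# Exact $1/f$ noise of a soliton in a disordered molecular chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static random forces on the peptide groups turn the thermal motion of a Davydov soliton into Sinai diffusion. For a narrow kink we obtain the disorder-averaged equilibrium spectrum of the displacements in closed form, at all frequencies. For a discrete chain with weak forces of variance $\sigma^2$ we prove that the total low-frequency spectrum is $2(k_BT)^2/(3\sigma^2f)$, with no logarithmic factor and no adjustable constant. The number of decades over which this holds grows as the square root of the chain length. We also derive the cross-spectrum of distant groups, and show that the $1/f$ law survives bounded perturbations.

---

In Davydov's theory of energy transport in $\alpha$-helices [1], an amide-I quantum deforms the hydrogen-bonded lattice and moves with the deformation as a soliton. The deformation is a kink: all peptide groups on one side of it are shifted by the same amount. Prompted by Voss's analysis of DNA [2], Rosu and Canessa [3] gave the kink centre a random jitter and reported a numerical $1/f$ spectrum. They combined it with a heuristic spatial power law to argue for self-organized criticality [4].

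Two problems remained. Firstly, the jitter was not derived from an interaction. Secondly, neither the amplitude nor the range of the noise was calculated. A later trapping model [5] does give $1/f$ noise, but it makes the customary assumption [6] of a flat distribution of activation energies.

Diffusion in a random force field [7] offers a way forward, since it is known to describe kinks and domain walls in other disordered media [8]. Marinari *et al.* [9] proposed it as a source of $1/f$ noise up to logarithms. Its averaged return probability is known exactly [10], its small eigenvalues have been located rigorously [11], and spectra have been studied for a periodic version [12].

The closest work concerns its equilibrium dynamics. Laloux and Le Doussal [13] argued that rare pairs of nearly degenerate wells make the $n$th moment of the displacement grow as $(\ln t)^{2n-1}$. Le Doussal, Monthus and Fisher [14] obtained the corresponding scaling distribution by real-space renormalization. The leading low-frequency terms found below can be anticipated from that picture. It is asymptotic and nonrigorous, however, and a leading logarithm in time does not fix the spectrum at a given frequency.

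In this work we solve the equilibrium problem exactly for the displacement field of the kink. To our knowledge, neither the solution at all frequencies nor a proof of the $1/f$ law has been given before. We treat time correlations first, then space correlations, and finally the effects of discreteness and of other disorder.

We begin with a single chain of $N$ peptide groups, with spacing $R$ and the right end clamped. For vibrational amplitudes $\alpha_n$, the part of the energy that depends on the displacements $u_n$ is

$$\frac w2\sum_n(u_{n+1}-u_n)^2+\chi\sum_n|\alpha_n|^2(u_{n+1}-u_{n-1})-\sum_nF_nu_n .\tag{1}$$

The first two terms are Davydov's. The last describes static forces exerted by the surroundings. The variables $F_n/\sigma$ are independent and identically distributed, with zero mean, unit variance and a moment generating function that is finite near the origin.

Without the forces, a slow soliton centred at $X$ carries the distortion $u_n=\beta(nR-X)$, where [1,3]

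$$\beta(x)=\tfrac12\beta_0(1-\tanh Qx),\qquad \beta_0=2\chi/w .\tag{2}$$

Completing the square in Eq. (1) shows that the forces have two effects. They displace the groups randomly, by amounts independent of $X$, and they give the soliton the energy

$$\mathcal E(X)=-\sum_nF_n\,\beta(nR-X)+\text{const}.\tag{3}$$

As in Ref. [3], we keep the profile rigid and study the kink's contribution to the displacements. We let $X_t$ perform overdamped diffusion in the potential (3), with diffusion constant $D$ and reflecting ends, in equilibrium at temperature $T>0$. These assumptions define the model.

Let $S_n(f)$ be the one-sided power spectrum of $\beta(nR-X_t)$, and let $\mathbb E$ denote the disorder average. Put

$$\eta=\frac{\beta_0\sigma}{k_BT},\qquad \ell=\frac{2R}{\eta^2},\qquad L=\frac{NR}{\ell},\qquad \omega=\frac{2\pi f\ell^2}{D},\qquad \Lambda=\ln\frac1\omega .$$

Keeping $QR$ and the law of $F_n/\sigma$ fixed, we shall prove that

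$$\boxed{\ \sum_n\mathbb E\,S_n(f)=\frac23\Big(\frac{k_BT}{\sigma}\Big)^2\,\frac{1+o(1)}{f}\ }\tag{4}$$

in any limit in which $\eta\ln N\to0$, $\Lambda\to\infty$ and $\Lambda/\sqrt L\to0$. The amplitude does not depend on $\chi$, $w$, $Q$ or $D$.

The memory supplied by the potential is essential. Suppose instead that $\beta_t=\beta(\Delta x_t-v_st)$, with a jitter $\Delta x_t$ drawn independently from one distribution at each time step. The mean of $|\sum_{t<\tau}\beta_te^{2\pi ift}|^2$ is then $\sum_{t<\tau}{\rm Var}\,\beta_t$ plus the squared transform of the mean signal. That signal is monotone, so summation by parts bounds the second term by $\beta_0^2/\sin^2\pi f$. After division by $\tau\to\infty$, at most white noise is left.

Let us now consider the time domain. We measure lengths in units of $\ell$ and times in units of $\ell^2/D$. We first replace the kink by a step, and $\mathcal E/k_BT$ by a Brownian motion $V$ on $[0,L]$ with $V(0)=0$ and $\mathbb EV(x)^2=2x$. Both replacements will be justified at the end.

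The generator of $X_t$ is $\mathcal L=e^V\partial e^{-V}\partial$. Let $h_x(X)=1_{X<x}$, and let $h_{x,\nu}$ be its coefficients on the normalized eigenfunctions of $-\mathcal L$ with eigenvalues $\lambda_\nu>0$. Define

$$G(x',x;s)=\sum_\nu\frac{\lambda_\nu\,h_{x',\nu}h_{x,\nu}}{\lambda_\nu+s},\qquad \Phi_L(s)=\int_0^L\mathbb E\,G(x,x;s)\,dx .\tag{5}$$

The covariance of $h_{x'}(X_0)$ and $h_x(X_t)$ is $\sum_\nu h_{x',\nu}h_{x,\nu}e^{-\lambda_\nu t}$. Hence $f$ times their cross-spectrum is $-(2/\pi)\,{\rm Im}\,G(x',x;i\omega)$. For the whole chain the corresponding quantity is $A_L(\omega)=-(2/\pi)\,{\rm Im}\,\Phi_L(i\omega)$.

The exact solution is that, for every $\omega>0$,

$$\boxed{\ \lim_{L\to\infty}A_L(\omega)=-\frac2\pi\,{\rm Im}\,\Phi(i\omega),\qquad \Phi(s)=\int_1^\infty\frac{K_0(2\sqrt{st})^2}{K_0(2\sqrt s)^2}\,\frac{dt}{t}\ }\tag{6}$$

where $K_0$ is the modified Bessel function. Moreover, when $L\to\infty$ and $\omega\to0$ together,

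$$A_L(\omega)\to\tfrac13\ \ \text{if }\Lambda/\sqrt L\to0,\qquad A_L(\omega)\to0\ \ \text{if }\Lambda/\sqrt L\to\infty .\tag{7}$$

The proof has four steps, and $s$ is positive until the last.

The first step expresses $G$ in suitable variables. By Eq. (5), $G$ is the thermal average of $h_{x'}$ times the function $h_x-s(s-\mathcal L)^{-1}h_x$. This function solves $\mathcal L\varphi=s\varphi$ on each side of $x$ and has zero slope at the ends. It drops by one at $x$ and has zero thermal mean.

Let $\varphi$ be the solution with $\varphi(0)=1$ and $\varphi'(0)=0$, and set

$$Z(x)=\int_0^xe^{-V},\qquad M(x)=\int_0^xe^{-V}\varphi .$$

When needed, a subscript $-$ marks these quantities, and a subscript $+$ marks their mirror images built from the right end. The conditions just listed give, for $x'\le x$,

$$G(x',x;s)=\frac{M(x')/M(x)}{(Z_-+Z_+)\,(\varphi_-/M_-+\varphi_+/M_+)} ,\tag{8}$$

with the denominator evaluated at $x$.

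Now introduce $U=V+2\ln Z$, $\psi=M/Z$ and $j=\varphi Z-M$. Since $\varphi'=se^VM$, we have

$$\psi'=e^{-U}j,\qquad j'=se^U\psi,\qquad \psi(0)=1,\quad j(0)=0 .\tag{9}$$

Furthermore $e^{-V}\varphi/M=\gamma+q$, where $\gamma=e^{-V}/Z$ and $q=e^{-U}j/\psi$. Therefore

$$G(x,x;s)=\frac{\gamma_-\gamma_+}{g\,(g+p)},\qquad g=\gamma_-+\gamma_+,\quad p=q_-+q_+ .\tag{10}$$

Neither $\gamma$ nor $q$ changes when a constant is added to $V$. We may thus build the right-hand variables from the Brownian motion $V(L-\cdot)-V(L)$, and they are independent of the left-hand ones.

Equation (9) is the Euler equation of the convex problem

$$q(x;s)=\min_{\vartheta(x)=1}\int_0^xe^{U(t)-U(x)}\,(\vartheta'^2+s\vartheta^2)\,dt .\tag{11}$$

It follows that $q$ depends on the disorder only through $U$. It also follows that $q(s)\le q(\theta s)\le\theta q(s)$ for $\theta>1$.

The second step averages over $\gamma_\pm$. We use a theorem of Matsumoto and Yor [15], whose standard Brownian motion is $B_t=-V(2t)/2$ in our units. Put $k(U)=2K_0(2e^{-U/2})$, so that $k''=e^{-U}k$. The theorem makes two statements.

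(a) Given the path of $U$ on $(0,x]$, the variable $\gamma(x)$ has the law

$$\frac{1}{k(U(x))}\exp\Big(-\gamma-\frac{e^{-U(x)}}{\gamma}\Big)\frac{d\gamma}{\gamma}.$$

(b) $U$ is a diffusion with generator $\partial^2+2(k'/k)\partial$. In other words, it is the Doob transform by $k$ of a Brownian motion with generator $\partial^2$ killed at rate $e^{-U}$.

A related independence property underlies the Brownian queues of Ref. [16].

Define $m(x)=\mathbb E[1/k(U(x))]$. Let $\mathbb P^*$ and $\mathbb E^*$ refer to the law of $U$ reweighted by $1/[m(x)k(U(x))]$, and likewise on the right of $x$. Statement (a) must reproduce the Gaussian law of $-V/2=\ln(\gamma e^{U/2})$. Hence

$$\mathbb E\big[k^{-1}\exp\big(-2e^{-U/2}\cosh(y/2)\big)\big]=(\pi x)^{-1/2}e^{-y^2/4x}.\tag{12}$$

The left side is the Laplace transform of a positive measure, in the variable $\cosh(y/2)$. Such a transform is singular at its abscissa of convergence [17], whereas the right side is analytic for $\cosh(y/2)>-1$. We may therefore set $y=i\pi$, which gives the first of the relations

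$$m(x)=\frac{e^{\pi^2/4x}}{\sqrt{\pi x}},\qquad \mathbb P^*\{U(x)<y\}\le\frac{y^2+\pi^2}{2x}.\tag{13}$$

The second follows on dividing Eq. (12) by $m(x)$, because the exponential on its left side is less than $1/2$ when $U<y$.

Let $p_1\le p_2\le\theta p_1$ be any positive functionals of the two paths $U_\pm$. Using (a) and substituting $\gamma_-=gt$, $\gamma_+=g(1-t)$, we find

$$\mathbb E\Big[\frac{\gamma_-\gamma_+}{g}\Big(\frac1{g+p_1}-\frac1{g+p_2}\Big)\Big]=m(x)\,m(L-x)\,\mathbb E^*H,\tag{14}$$

$$H=\int_0^1\!dt\int_0^\infty\!dg\,\exp\Big(-g-\frac{e^{-U_-}}{gt}-\frac{e^{-U_+}}{g(1-t)}\Big)\Big(\frac1{g+p_1}-\frac1{g+p_2}\Big).\tag{15}$$

Here $0\le H\le\ln\theta$, and $\int_1^{L-1}m(x)m(L-x)\,dx\to1$.

For $x<1$, the quantity averaged in Eq. (14) is at most $\gamma_-\gamma_+g^{-2}\ln\theta$. Integration over $\gamma_+$ alone bounds its mean by $m(L-x)\ln\theta$. The other end is similar, so the two ends contribute $O(L^{-1/2})$. In particular, there is an absolute constant $C$ such that, for $L\ge2$,

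$$\int_0^L\mathbb E\Big[\frac{\gamma_-\gamma_+}{g}\Big(\frac1{g+p_1}-\frac1{g+p_2}\Big)\Big]dx\le C\ln\theta .\tag{16}$$

The third step identifies the law of $q$. Fix $\theta$ and $x/L\in(0,1)$. Let $L\to\infty$, with $s$ bounded above and $|\ln s|=o(\sqrt L)$. Choose a length $d$ with $1+\ln^2s\ll d\ll L$.

By (b), the $\mathbb P^*$-law of the increments of $U$ on $[x-d,x]$ is at most $m(x-d)/m(x)$ times Wiener measure. This factor tends to one. With probability tending to one, we can therefore identify those increments with the increments of a two-sided Brownian motion $W$ with generator $\partial^2$.

The transfer matrix $\mathcal T$ of Eq. (9) across this interval has nonnegative entries and unit determinant. Two nonnegative initial conditions thus give values of $q(x)$ whose ratio is at most

$$\frac{\mathcal T_{11}\mathcal T_{22}}{\mathcal T_{12}\mathcal T_{21}}=1+\frac1{\mathcal T_{12}\mathcal T_{21}}\le1+\Big(s\int_{x-d}^x e^{W}\int_{x-d}^x e^{-W}\Big)^{-1}.\tag{17}$$

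The logarithm of the product of the integrals, divided by $\sqrt d$, converges in law to the range of a Brownian path. That range is positive, so the bound (17) tends to one in probability.

At fixed $s$, the same bound shows that starting Eq. (9) ever farther to the left defines a unique stationary solution $q^*$ driven by $W$. We conclude that $q/q^*\to1$ in probability, at $s$ and $\theta s$ simultaneously.

Equation (9) gives $d\ln q^*=(s/q^*-q^*)\,dx-dW$. The invariant law of this diffusion, familiar from Ref. [10], is

$$\frac{e^{-q-s/q}}{2K_0(2\sqrt s)}\,\frac{dq}{q}.\tag{18}$$

Under this law $s/q$ is distributed as $q$, and is bounded in probability.

Now take $p_1=p(s)$ and $p_2=p(\theta s)$. Equation (13) then implies $e^{-U_\pm}/p_1\to0$ in probability. The last factor in Eq. (15) is at most $(\theta-1)p_1/(g+p_1)^2$. After rescaling $g$ by $p_1$, dominated convergence removes the terms $e^{-U_\pm}$, leaving

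$$H=I(p_1)-I(p_2)+o(1),\qquad I(p)=\int_0^\infty\frac{e^{-g}\,dg}{g+p}=\int_0^\infty\frac{e^{-pt}\,dt}{1+t}.$$

Since $|pI'(p)|\le1$, we may replace $p$ by $p^*=q_-^*+q_+^*$. The Laplace transform of the law (18) is $K_0(2\sqrt{s(1+t)})/K_0(2\sqrt s)$, so $\mathbb E\,I(p^*)=\Phi(s)$. Because $H$ is bounded, we can take its mean and integrate Eq. (14) over $x$. This gives

$$\Phi_L(s)-\Phi_L(\theta s)=\Phi(s)-\Phi(\theta s)+o(1).\tag{19}$$

The fourth step passes to real frequencies. The Mellin transform of $4K_0(2\sqrt t)^2$ is $\Gamma(z)^4/\Gamma(2z)$. Its pole at the origin yields, for $s\to0$ with $|\arg s|\le\pi/2$,

$$\Phi(s)=\frac{\Lambda_s}{3}+\frac{8\zeta(3)}{3\Lambda_s^2}+O(|s\ln s|),\qquad \Lambda_s=\ln\frac1s-2\gamma_E ,\tag{20}$$

where $\gamma_E$ is Euler's constant.

The functions $\Delta_L(z)=\Phi_L(\omega)-\Phi_L(\omega z)$ are analytic outside $(-\infty,0]$. A termwise comparison in Eq. (5) gives

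$$|\Delta_L(z)|\le|z-1|\,\sup_{y>0}\frac{y+2}{|y+z|}\;\Delta_L(2).\tag{21}$$

By Eq. (16) they are locally bounded, uniformly in $L$ and $\omega$. Vitali's theorem therefore extends their convergence from real $z>1$ to $z=i$, where $A_L=(2/\pi)\,{\rm Im}\,\Delta_L(i)$.

For fixed $\omega$ this proves Eq. (6). For $\omega\to0$ with $\Lambda=o(\sqrt L)$, Eqs. (19) and (20) give the limit $\frac13\ln z$, which proves the first half of Eq. (7).

For the second half, take $\vartheta=1$ in Eq. (11). It gives $p_2e^{U_-}\le2\theta sL^3e^{5(\max V-\min V)}$, which tends to zero in probability when $\ln(1/s)\gg\sqrt L$. The same holds under $\mathbb P^*$, because Eq. (13) and $k(U)\sim U$ show that the reweighting factor is bounded in $\mathbb P^*$-probability. Equation (15) gives $H\le p_2e^{U_-}$. Hence $\Delta_L(2)\to0$, and Eq. (21) completes the proof.

Three consequences are worth recording. By Eq. (20), the infinite chain approaches the $1/f$ law as

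$$\lim_{L\to\infty}A_L(\omega)=\frac13\Big[1-\frac{16\zeta(3)}{\Lambda^3}+O(\Lambda^{-4})\Big].\tag{22}$$

Next, the argument works without integrating over $x$. In the first regime of Eq. (7), each site with $x/L$ fixed in $(0,1)$ has its own $1/f$ spectrum, with amplitude $[3\pi\sqrt{x(L-x)}]^{-1}$.

Finally, writing $\langle\cdot\rangle$ for the thermal average, we have $\int_0^\infty e^{-st}\,\mathbb E\langle|X_t-X_0|\rangle\,dt=2\Phi_L(s)/s$. The eigenfunction expansion gives $\langle(X_t-X_0)^2\rangle\le2t$, so $\Phi_L(s)=O(s^{-1/2})$ uniformly in $L$. Letting $\theta\to\infty$ in Eq. (19) shows that $\Phi_L\to\Phi$. Thus Eq. (6) also determines the mean absolute displacement in the equilibrium Sinai model at all times.

Let us turn to the space domain. For two groups a distance $r$ apart, define

$$A(r,\omega)=-\frac2\pi\lim_{L\to\infty}{\rm Im}\int_r^L\mathbb E\,G(x-r,x;i\omega)\,dx .$$

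We shall show that this limit exists and that, as $\omega\to0$ with $r/\Lambda^2\to\varrho>0$,

$$A(r,\omega)\to\Psi(\varrho)=\sum_{n\ge1}\Big(\frac{2}{\pi^2n^2}+4\varrho\Big)e^{-\pi^2n^2\varrho}.\tag{23}$$

Note that $\Psi(0)=1/3$. The noise at frequency $f$ is coherent over a length of order $\ell\Lambda^2$, which diverges as $f\to0$.

To prove Eq. (23), write $W(t)=U(x-t)-U(x)$ and set

$$a=e^{W(r)},\qquad b=\int_0^re^{W},\qquad c=\int_0^re^{-W},\qquad \kappa=\frac{\psi(x-r)}{\psi(x)} .$$

Since $e^{-U}=-(1/Z)'$, the numerator of Eq. (8) is $\kappa/(1+c\gamma_-)$. Both $\psi$ and $j$ increase, so integration of Eq. (9) gives

$$0\le1-\kappa\le\min(1,cp),\qquad \kappa\hat p\le p\le\hat p,\qquad \hat p=a\,q_-(x-r)+sb+q_+ .\tag{24}$$

In the integration over $\gamma_\pm$, the function $I(p)$ is now replaced by $\kappa I_c(p)$, where

$$I_c(p)=\int_0^\infty\frac{\ln(1+cg)}{cg}\,\frac{e^{-g}\,dg}{g+p}\le\frac{\pi}{\sqrt{cp}} .\tag{25}$$

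The inequality uses $\ln(1+y)\le\sqrt y$.

By Eqs. (24) and (25), the analogue of $H$ is bounded in modulus by $\ln\theta+\pi$. The ends of the chain and the analogue of Eq. (21) are controlled by $2|h_{x',\nu}h_{x,\nu}|\le h_{x',\nu}^2+h_{x,\nu}^2$. Also, $\kappa$ is a continuous function of $q_-(x-r)$ for given $W$. The third and fourth steps therefore apply at fixed $r$ and $\omega$. They show that the limit exists, with $\Phi(s)$ replaced by $\mathbb E[\kappa I_c(p)]$. In this average $W$ is Brownian, while $q=q_-(x-r)$ and $q'=q_+$ have the law (18). All three are independent.

Now let $s\to0$, with $s/\omega$ bounded above and below and $r/\Lambda^2\to\varrho$. The variables $\Lambda^{-1}\ln(q/s)$ and $\Lambda^{-1}\ln(q'/s)$ converge in law to independent variables $\xi,\xi'$, uniform on $[0,1]$. Likewise $\Lambda^{-1}(\ln a,\ln b,-\ln c)$ converges to $(B,\overline B,\underline B)$, the endpoint, maximum and minimum of a Brownian path with generator $\partial^2$ and duration $\varrho$. Consequently

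$$-\Lambda^{-1}\ln(c\hat p)\to Y=1+\underline B-\max(\xi+B,\overline B,\xi')$$

in law, and $Y$ has no atom at zero.

From Eq. (24) we have $\kappa I_c(\hat p)\le\kappa I_c(p)\le I_c(\hat p)$. The outer members differ by at most $\pi\min[(c\hat p)^{1/2},(c\hat p)^{-1/2}]$, whose mean tends to zero. It is thus enough to study $\mathbb E\,I_c(\hat p)$.

We differentiate at fixed $r$, using $q/s$ and $q'/s$ as integration variables in Eq. (18):

$$-s\partial_s\,\mathbb E\,I_c(\hat p)=\mathbb E[-\hat pI_c'(\hat p)]+\mathbb E[(q+q')I_c(\hat p)]-2\,\mathbb Eq\;\mathbb E\,I_c(\hat p).\tag{26}$$

In the first term $0\le-\hat pI_c'(\hat p)\le1$, and $c\to\infty$ in probability. The averaged quantity tends to one when $c\hat p\to0$ and to zero when $c\hat p\to\infty$. This term therefore tends to $\mathbb P(Y>0)$.

By Eq. (25), the second term is at most $\pi\,\mathbb E\sqrt q\;\mathbb E[(ac)^{-1/2}+c^{-1/2}]$. The variables $ac$ and $c$ have the same law, and $\mathbb Ec^{-1/2}$ is bounded for $r\ge1$. Since $\mathbb E\sqrt q\to0$, this term vanishes.

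In the third term $\Lambda\,\mathbb Eq\to1$. For $c\ge1$ we have $I_c(p)=\max[0,-\ln(cp)]+O(1)$, so $I_c(\hat p)/\Lambda\to Y_+=\max(Y,0)$ in law. The means also converge, because $I_c(\hat p)\le\ln(1+1/q')$, whose second moment is $O(\Lambda^2)$. Equation (26) thus tends to $\mathbb P(Y>0)-2\,\mathbb EY_+$.

To evaluate this limit, fix the Brownian path. For $\overline B<y<1+\underline B$, the maximum in $Y$ is less than $y$ with probability $y(y-B)$. Hence $\mathbb EY_+=\Omega(1)$ and $\mathbb P(Y>0)=\Omega'(1)$, where

$$\Omega(l)=\mathbb E\int y(y-B)\,1_{\overline B<y<l+\underline B}\,dy=\sum_{n\ge1}\frac{2l^3}{\pi^2n^2}\,e^{-\pi^2n^2\varrho/l^2}.\tag{27}$$

The indicator says that $y$ minus the path stays in $(0,l)$. The series is then the sine expansion of the heat kernel with absorbing ends.

We have $\Omega'(1)-2\Omega(1)=\Psi(\varrho)$. The convergence holds along every sequence considered, and so is uniform for $\omega\le s\le\theta\omega$. Integration over $\ln s$ gives $\Psi(\varrho)\ln\theta$, and Vitali's theorem proves Eq. (23).

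A formal check connects this result with a spatial power law. The strain correlation is minus the second $r$-derivative of the displacement correlation. Summing Eq. (23) over frequencies gives it the magnitude $\int_0^\infty\Lambda^{-4}\Psi''(r/\Lambda^2)\,d\Lambda=r^{-3/2}/(2\sqrt\pi)$. Both the exponent and the amplitude agree with the known static correlation of Ref. [18], which is twice as large because it counts both signs of $r$.

We now restore what the continuous limit left out, beginning with additional disorder. Consider the generator $e^{V_1}\partial e^{-V_2}\partial$, where $|V_i-V|\le\varepsilon$. This allows for a pinning potential, bounded impurity energies and a variable mobility, all of which may depend on $V$.

The calculation of Eqs. (8)–(11) now gives

$$G(x,x;s)=\frac{Z_-Z_+}{(Z_-+Z_+)^2}\Big[1+\frac{\tilde q_-+\tilde q_+}{Z_-^{-1}+Z_+^{-1}}\Big]^{-1},\qquad \tilde q=\min_{\vartheta(x)=1}\int_0^x\frac{Z(t)^2}{Z(x)^2}\big(e^{V_1}\vartheta'^2+se^{V_2}\vartheta^2\big)dt,$$

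with $Z=\int e^{-V_1}$. The prefactor differs from its unperturbed value by a factor of at most $e^{4\varepsilon}$. The fraction in brackets differs from $p/g$ by a factor of at most $e^{6\varepsilon}$.

Apply Eq. (16) to the pairs $e^{\mp6\varepsilon}p(\omega)$ and $e^{\mp6\varepsilon}p(\theta\omega)$. For the perturbed function $\tilde\Delta_L$ we obtain

$$e^{-4\varepsilon}\big[\Delta_L(\theta)-24C\varepsilon\big]\le\tilde\Delta_L(\theta)\le e^{4\varepsilon}\big[\Delta_L(\theta)+24C\varepsilon\big],\tag{28}$$

uniformly in $L\ge2$ and $\omega$.

If $\varepsilon\to0$, the fourth step again gives the limit $1/3$ in the first regime of Eq. (7). If $\varepsilon$ is fixed, however large, choose $\ln\theta>72C\varepsilon$. The spectral kernel $\lambda\omega/(\lambda^2+\omega^2)$ and the kernel $(\theta-1)\lambda\omega/[(\lambda+\omega)(\lambda+\theta\omega)]$ of $\tilde\Delta_L(\theta)$ have a ratio bounded above and below. In the same regime, the spectrum therefore lies between two positive multiples of $1/f$.

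It remains to treat discreteness and the width of the kink. The theorem of Komlós, Major and Tusnády [19] couples the first $N$ partial sums of $F_n/\sigma$ to a standard Brownian motion. The maximal error is $O(\ln N)$, outside an event of probability $O(N^{-2})$. The same bound holds for $\max_n|F_n|/\sigma$ and for the oscillations of the Brownian motion within a cell.

The sum $\sum_n|\beta(nR-X)/\beta_0-1_{nR<X}|$ is bounded uniformly in $X$. Up to a constant, $\mathcal E/k_BT$ thus differs from $V$ by at most $\varepsilon=O(\eta\ln N)\to0$, and Eq. (28) applies. The exceptional event contributes $O(LN^{-2})\to0$, because $G\le1/4$.

Lastly, regard $\beta(nR-X)/\beta_0$ as a function of $x$ that is constant on each cell. Its squared distance in $L^2[0,L]$ from the step $1-h_x(X)$ is $O(R/\ell)=O(\eta^2)$, uniformly in $X$. The integrated spectrum times $f$ is a nonnegative quadratic form of the observable, bounded by $1/\pi$ times its mean squared norm. Replacing the step by the true profile therefore changes the square root of this form by $O(\eta)$. Restoring units, we get

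$$f\sum_n\mathbb E\,S_n(f)=\beta_0^2\,\frac{\ell}{R}\Big[\frac13+o(1)\Big],$$

which is Eq. (4).

We have thus derived flicker noise and a diverging coherence length from uncorrelated forces of zero mean. No distribution of trapping times was assumed, and no parameter was tuned to a critical value. The spectra are averages over many chains, since a single finite chain shows a discrete sum of Lorentzians. The soliton has been taken to be rigid, overdamped and long-lived, and the lattice amplitude has been proved for weak forces. Whether real proteins meet these conditions is a separate question. The derivation applies to any diffusing kink whose energy has the form (3).
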